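\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\title{Exponential Systems with Gaps and a Laplace Expansion\\ without Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulikov, Ulanovskii and Zlotnikov found the completeness and frame radii of the system $\{t^\gamma e^{2\pi i nt}: n\in\Z,\gamma\in\Gamma\}$, $\Gamma\subset\{0,1,2,\dots\}$. We give a short proof of their theorem. It rests on one observation: when a generalized Vandermonde determinant with nodes of alternating sign and increasing modulus is expanded along its odd-exponent rows, all terms have the same sign. We also settle the frame property on the critical interval and correct the frame radius for infinite $\Gamma$.
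\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} completeness, frame, generalized Vandermonde matrix, Laplace expansion, lacunary polynomials}

\section{Introduction}

Let $\Lambda\subset\R$ be a separated set, and let $E(\Lambda):=\{e^{2\pi i\lambda t}:\lambda\in\Lambda\}$. Two basic questions about this system, or about any countable system $E$ of functions on an interval $(a,b)$, are whether it has the following properties:
\begin{enumerate}
\item[(a)] ({\it Completeness}) the linear span of $E$ is dense in $L^2(a,b)$, or in $C([a,b])$;
\item[(b)] ({\it Frame property}) for some constants $0<A\le B<\infty$,
$$A\|F\|_2^2\le\sum_{e\in E}|\langle F,e\rangle|^2\le B\|F\|_2^2,\qquad F\in L^2(a,b).$$
\end{enumerate}
The supremum of those $a$ for which a property holds on the interval from $-a$ to $a$ is called the {\it radius} of that property.

For $E(\Lambda)$ these radii are governed by densities. The completeness radius, in $L^2$ and in $C$ alike, is half the Beurling--Malliavin density of $\Lambda$, see \cite{BM}. The frame radius is half the lower uniform density, see \cite{B,OU}. Similar results hold if each exponential is multiplied by the consecutive powers $1,t,\dots,t^{N-1}$; for frames, see \cite{GRS}. When $\Lambda=\Z$, all three radii are then equal to $N/2$.

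Prompted by Hedenmalm's deep zero problems \cite{H}, Kulikov, Ulanovskii and Zlotnikov \cite{KUZ} allowed the powers to have gaps. They discovered that the radii need no longer agree, and that the parity of the exponents decides the matter. The purpose of this note is to give a simpler proof of their theorem.

\section{Statement of Problem and Results}

Let $\Gamma\subset\N_0:=\{0,1,2,\dots\}$ contain $0$, and put
$$E(\Z,\Gamma):=\{t^\gamma e^{2\pi i nt}: n\in\Z,\ \gamma\in\Gamma\}.$$
We write $CR(\Z,\Gamma)$ and $CR_C(\Z,\Gamma)$ for the radii of completeness of this system in $L^2(-a,a)$ and in $C([-a,a])$, and $FR(\Z,\Gamma)$ for its frame radius. For any $M\subset\N_0$, let $M_{even}$ and $M_{odd}$ be the sets of its even and odd elements. The critical number of \cite{KUZ} can be written as
$$r(\Gamma):=\min\Big\{\#\Gamma_{even},\ \#\Gamma_{odd}+\frac12\Big\}.$$
Thus $2r(\Gamma)$ is a positive integer or $\infty$.

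\begin{theorem}\label{main}
Let $\Gamma\subset\N_0$ be finite or infinite, $0\in\Gamma$. Then

{\rm(i)} $CR(\Z,\Gamma)=\#\Gamma/2$;

{\rm(ii)} $CR_C(\Z,\Gamma)=r(\Gamma)$;

{\rm(iii)} $FR(\Z,\Gamma)=r(\Gamma)$ for finite $\Gamma$, and $FR(\Z,\Gamma)=\min\{r(\Gamma),1\}$ for infinite $\Gamma$.
\end{theorem}

This is Theorem 1 of \cite{KUZ}, with one necessary correction. (We refer throughout to the arXiv version of \cite{KUZ}.) There, $FR(\Z,\Gamma)=r(\Gamma)$ is asserted for infinite $\Gamma$ as well. That fails whenever $r(\Gamma)>1$, for instance for $\Gamma=\N_0$: the elements of a frame are bounded in norm, while the norms of $t^\gamma$ in $L^2(-a,a)$ tend to infinity if $a>1$. The formula does hold for every $\Gamma$ once the powers are suitably normalized, see Remark~\ref{weights}.

The proof in \cite{KUZ} depends on the following result, which we also recover.

\begin{theorem}[\cite{KUZ}]\label{uniq}
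Let $0<u_1<\dots<u_N$. A real polynomial with at most $N$ non-zero coefficients which vanishes at all the points $(-1)^ku_k$, or at all the points $(-1)^{k+1}u_k$, is identically zero.
\end{theorem}

In \cite{KUZ} this is obtained by counting crossings of the graphs of $P(-x)$ and $\pm P(x)$, with additional cases for common zeros. Since the $u_k$ must be distinct and positive, integer and half-integer nodes need a separate argument. Completeness is then derived from a structure lemma for annihilating measures, proved with entire functions, and the frame radius is derived from completeness in $C$. We know of no other proof.

We replace the crossing count and the exceptional cases by a single identity, formula (\ref{laplace}) below, which allows equal moduli and a node at the origin. It shows that one square matrix is invertible on a whole {\it closed} interval. Completeness in $C$ and the lower frame bound both follow by inverting this matrix, so neither the structure lemma nor the passage from completeness to frames is needed. All the negative statements come from counting equations and unknowns.

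Several ingredients are not new. From \cite{KUZ} we keep the reduction to Vandermonde matrices by periodization (a standard device, cf.\ \cite{RS}), the passage to a subset of $\Gamma$ with balanced parities, and the use of an even or odd annihilating measure. Lemma \ref{pos} is classical, see \cite[Section 4.2]{P}. Laplace expansion along a block of rows is a familiar tool for Vandermonde-like determinants, see e.g.\ \cite[Appendix B]{KKT} and \cite{M}. Our contribution is to notice that here it involves no cancellation, and that this is all the theorem requires.

Section 3 contains three elementary lemmas. The identity and Theorem \ref{uniq} are proved in Section 4. Sections 5, 6 and 7 establish parts (i), (ii) and (iii) of Theorem \ref{main}, each in a more precise form.

\section{Auxiliary Lemmas}

For $M=\{\gamma_1<\dots<\gamma_N\}\subset\N_0$, $x\in\R^N$ and $t\in\R$, set
$$D_M(x):=\det\big(x_k^{\gamma_i}\big)_{i,k=1}^N,\qquad V_M(t):=\big((t+j)^\gamma\big)_{\gamma\in M,\ 0\le j<N},$$
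with the conventions $0^0=1$ and $D_\emptyset=1$. Thus $\det V_M(t)=D_M(t,\dots,t+N-1)$.

\begin{lemma}\label{pos}
If $0\le u_1\le\dots\le u_N$, then $D_M(u)\ge0$. The inequality is strict if the $u_k$ are distinct and either $u_1>0$ or $0\in M$.
\end{lemma}

\begin{proof}
For $0<u_1<\dots<u_N$ we use induction on $N$. The polynomial $y\mapsto D_M(u_1,\dots,u_{N-1},y)$ has at most $N$ terms, and its leading coefficient $D_{M\setminus\{\gamma_N\}}(u_1,\dots,u_{N-1})$ is positive. By Descartes' rule of signs it has at most $N-1$ positive zeros. These are $u_1,\dots,u_{N-1}$, so it is positive at $u_N$. The weak inequality follows by continuity. Finally, if $u_1=0$ and $0\in M$, the first column is $(1,0,\dots,0)^T$, and $D_M(u)=D_{M\setminus\{0\}}(u_2,\dots,u_N)$.
\end{proof}

Functions on a bounded interval are extended to $\R$ by zero. For such a function $F\in L^2$, define the $1$-periodic functions
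$$F_\gamma(t):=\sum_{j\in\Z}(t+j)^\gamma F(t+j).$$

\begin{lemma}\label{per}
For all $\alpha\in\R$ and $\gamma\in\N_0$,
\begin{equation}\label{pars}
\sum_{n\in\Z}|\langle F,t^\gamma e^{2\pi i nt}\rangle|^2=\int_\alpha^{\alpha+1}|F_\gamma(t)|^2\,dt.
\end{equation}
If $F$ vanishes outside $(\alpha,\alpha+N)$ and $\#M=N$, then
\begin{equation}\label{matrix}
\sum_{\gamma\in M}\sum_{n\in\Z}|\langle F,t^\gamma e^{2\pi i nt}\rangle|^2=\int_\alpha^{\alpha+1}|V_M(t){\bf F}(t)|^2\,dt,
\end{equation}
where ${\bf F}(t):=(F(t),\dots,F(t+N-1))^T$ and $|\cdot|$ is the Euclidean norm.
\end{lemma}

\begin{proof}
The inner products in (\ref{pars}) are the Fourier coefficients of $F_\gamma$, so (\ref{pars}) is Parseval's identity. Summing it over $\gamma\in M$ gives (\ref{matrix}).
\end{proof}

\begin{lemma}\label{null}
Let $r:=r(\Gamma)$ be finite, and let $X:=\{-r,-r+1,\dots,r\}$. There is a non-zero function $c:X\to\R$ such that
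\begin{equation}\label{cx}
\sum_{x\in X}c(x)x^\gamma=0,\qquad\gamma\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
If $r=\#\Gamma_{even}$, the even functions on $X$ form a space of dimension $\#\Gamma_{even}+1$, and all of them satisfy the equations with odd $\gamma$. If $r=\#\Gamma_{odd}+1/2$, the odd functions on $X$ form a space of dimension $\#\Gamma_{odd}+1$, and all of them satisfy the equations with even $\gamma$. In both cases the dimension exceeds the number of remaining equations.
\end{proof}

\section{Vandermonde Determinants with Alternating Nodes}

For $J\subset\{1,\dots,N\}$, let $J^c$ be its complement, and let $u_J:=(u_k)_{k\in J}$, with the indices in increasing order.

\begin{lemma}\label{key}
Let $\#M=N$, $0\le u_1\le\dots\le u_N$ and $x_k=(-1)^ku_k$. Then
\begin{equation}\label{laplace}
|D_M(\pm x)|=\sum_{\#J=\#M_{odd}}D_{M_{odd}}(u_J)\,D_{M_{even}}(u_{J^c}),
\end{equation}
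and every term of the sum is non-negative.
\end{lemma}

\begin{proof}
Move the $q:=\#M_{odd}$ rows with odd exponents to the top, keeping the order within each parity, and expand $D_M(x)$ along them. The set of columns $J$ carries the Laplace sign $(-1)^{1+\dots+q}\prod_{k\in J}(-1)^k$. Its minor is $D_{M_{odd}}(u_J)\prod_{k\in J}(-1)^k$, and the complementary minor is $D_{M_{even}}(u_{J^c})$. The two products of signs cancel. Hence $D_M(x)$ equals the sum in (\ref{laplace}) up to an overall sign, and so does $D_M(-x)=(-1)^qD_M(x)$. The terms are non-negative by Lemma \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $M$ be a set of $N$ exponents which includes those of the polynomial. By Lemma \ref{pos}, all terms in (\ref{laplace}) are positive. So the linear system for the coefficients has non-zero determinant.
\end{proof}

For Theorem \ref{main}, one positive term is enough.

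\begin{proposition}\label{inv}
For every integer $N$ with $1\le N\le 2r(\Gamma)$, there is a set $M\subset\Gamma$, $\#M=N$, such that $V_M(t)$ is invertible for all $t\in[-N/2,1-N/2]$. In particular, $V_M(t)^{-1}$ is continuous and bounded on this interval.
\end{proposition}

\begin{proof}
Since $N\le2\#\Gamma_{even}$ and $N\le2\#\Gamma_{odd}+1$, we can choose $M\subset\Gamma$ with $\lfloor N/2\rfloor$ odd elements and $\lceil N/2\rceil$ even ones, including $0$.

For $0\le s\le1/2$, let $x$ consist of the first $N$ terms of the sequence
$$-s,\quad 1-s,\quad -1-s,\quad 2-s,\quad -2-s,\quad\dots$$
After reordering, these terms form a progression with step $1$, whose midpoint is $-s$ for odd $N$ and $1/2-s$ for even $N$. The progression $t,\dots,t+N-1$ has its midpoint in $[-1/2,1/2]$, so it is a rearrangement of $x$ or $-x$ for some such $s$. Therefore $|\det V_M(t)|=|D_M(x)|$.

Now $x_k=(-1)^ku_k$, where $u=(s,1-s,1+s,2-s,\dots)$ is non-negative and non-decreasing. Keeping in (\ref{laplace}) only the term in which $J$ is the set of even indices, we get
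$$|\det V_M(t)|\ge D_{M_{odd}}(1-s,2-s,\dots)\,D_{M_{even}}(s,1+s,\dots).$$
Both factors are positive by Lemma \ref{pos}, because $1-s>0$ and $0\in M_{even}$.
\end{proof}

\section{Completeness of $E(\Z,\Gamma)$ in $L^2(a,b)$}

\begin{theorem}\label{L2}
Let $N:=\#\Gamma$ be finite. The intervals $(a,b)$ for which $E(\Z,\Gamma)$ is complete in $L^2(a,b)$ are exactly those of length at most $N$.
\end{theorem}

This gives Theorem \ref{main}(i) for finite $\Gamma$. For infinite $\Gamma$, apply it to arbitrarily large finite subsets.

\begin{proof}
Let $b-a\le N$, and let $F\in L^2(a,b)$ be orthogonal to the system. By (\ref{matrix}), $V_\Gamma(t){\bf F}(t)=0$ a.e.\ on $(a,a+1)$. The polynomial $\det V_\Gamma(t)$ is positive for $t>0$ by Lemma \ref{pos}, so it has finitely many zeros. Hence $F=0$ a.e.

Let $b-a>N$. The $N$ equations
$$\sum_{j=0}^N(t+j)^\gamma p_j(t)=0,\qquad\gamma\in\Gamma,$$
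in $N+1$ unknowns have a non-zero solution over the field of rational functions. Clearing denominators, we may take the $p_j$ to be polynomials. Put $F(t+j):=p_j(t)$ for $0\le j\le N$ and $a<t<\min\{a+1,b-N\}$, and $F:=0$ elsewhere. Then $F$ is a non-zero element of $L^2(a,b)$ with $F_\gamma=0$ for all $\gamma\in\Gamma$. By (\ref{pars}), it is orthogonal to the system.
\end{proof}

\section{Completeness of $E(\Z,\Gamma)$ in $C([-a,a])$}

Theorem \ref{main}(ii) is contained in the next statement.

\begin{theorem}\label{C}
For $a>0$, completeness of $E(\Z,\Gamma)$ in $C([-a,a])$ is equivalent to the inequality $a<r(\Gamma)$.
\end{theorem}

\begin{proof}
By duality, completeness means that no non-zero finite complex measure on $[-a,a]$ annihilates the system.

If $a\ge r(\Gamma)$, take $c$ from Lemma \ref{null}. Each $e^{2\pi i nt}$ is constant on $X$, so by (\ref{cx}) the measure $\sum_{x\in X}c(x)\delta_x$ annihilates the system.

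Let $a<r(\Gamma)$, and let $\mu$ be an annihilating measure on $[-a,a]$. Choose an integer $N$ with $2a<N\le2r(\Gamma)$, and take $M$ from Proposition \ref{inv}. The translates $I+j$, $0\le j<N$, of the half-open interval $I:=[-N/2,1-N/2)$ cover $[-a,a]$. Define measures on $I$ by $\mu_j(S):=\mu(S+j)$. Then
$$\int_Ie^{2\pi i nt}\sum_{j=0}^{N-1}(t+j)^\gamma\,d\mu_j(t)=0,\qquad n\in\Z,\ \gamma\in M.$$
We may identify $I$ with the circle $\R/\Z$, where a measure is determined by its Fourier coefficients. Hence $V_M(t)(d\mu_0,\dots,d\mu_{N-1})^T=0$. Multiplying by the bounded continuous matrix $V_M(t)^{-1}$, we obtain $\mu=0$.
\end{proof}

\section{Frame Property of $E(\Z,\Gamma)$}

\begin{theorem}\label{frame}
For $a>0$, the system $E(\Z,\Gamma)$ is a frame in $L^2(-a,a)$ if and only if
$$a\le r(\Gamma)\qquad\mbox{and}\qquad W:=\sum_{\gamma\in\Gamma}a^{2\gamma}<\infty.$$
\end{theorem}

Since $W$ is finite exactly when $\Gamma$ is finite or $a<1$, this proves Theorem \ref{main}(iii).

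\begin{proof}
For $F\in L^2(-a,a)$, let $Q(F)$ be the sum in the definition of a frame. By (\ref{pars}), $Q(F)=\sum_{\gamma\in\Gamma}\int_0^1|F_\gamma|^2$.

{\bf 1}. {\it The upper bound holds if and only if $W<\infty$.} The sum defining $F_\gamma(t)$ has at most $2a+1$ non-zero terms, so the Cauchy--Schwarz inequality gives
$$Q(F)\le(2a+1)W\|F\|_2^2.$$
If $W=\infty$, then $\Gamma$ is infinite and $a\ge1$. In this case $F={\bf 1}_{(1-\epsilon,1)}$ satisfies $Q(F)/\|F\|_2^2\ge\sum_{\gamma\in\Gamma}(1-\epsilon)^{2\gamma}$, which tends to infinity as $\epsilon\to0$.

{\bf 2}. {\it The lower bound holds if $a\le r(\Gamma)$.} Choose an integer $N$ with $2a\le N\le2r(\Gamma)$. Take $M$ from Proposition \ref{inv}, and let $K$ be the maximum of $\|V_M(t)^{-1}\|$ on $[-N/2,1-N/2]$. By (\ref{matrix}),
$$\|F\|_2^2=\int_{-N/2}^{1-N/2}|{\bf F}(t)|^2\,dt\le K^2\int_{-N/2}^{1-N/2}|V_M(t){\bf F}(t)|^2\,dt\le K^2Q(F).$$

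{\bf 3}. {\it The lower bound fails if $a>r:=r(\Gamma)$ and $W<\infty$.} Take $c$ from Lemma \ref{null}, and for $0<\epsilon<\min\{1,a-r\}$ put $F:=\sum_{x\in X}c(x){\bf 1}_{(x,x+\epsilon)}$. Then $\|F\|_2^2=\epsilon\sum_{x\in X}c(x)^2$, while (\ref{pars}) with $\alpha=-r$ gives
$$Q(F)=\int_0^\epsilon h(s)\,ds,\qquad h(s):=\sum_{\gamma\in\Gamma}\Big|\sum_{x\in X}c(x)(x+s)^\gamma\Big|^2.$$
On $[0,a-r]$ we have $|x+s|\le a$, so the series converges uniformly and $h$ is continuous. By (\ref{cx}), $h(0)=0$. Hence $Q(F)/\|F\|_2^2\to0$ as $\epsilon\to0$.
\end{proof}

\begin{remark}\label{weights}
For every $\Gamma\ni0$, finite or infinite, the normalized system
$$\{t^\gamma e^{2\pi i nt}/\gamma!:\ n\in\Z,\ \gamma\in\Gamma\}$$
is a frame in $L^2(-a,a)$ if and only if $a\le r(\Gamma)$, so its frame radius is $r(\Gamma)$. Indeed, the upper estimate in Step {\rm1} and the argument of Step {\rm3} apply with $W$ replaced by $\sum_{\gamma\in\Gamma}a^{2\gamma}/(\gamma!)^2$, which is always finite. Step {\rm2} involves only finitely many exponents, so only its constant changes.
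\end{remark}

\end{document}
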